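# On the massive wave equation on Kerr-AdS spacetimes in the full subextremal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which subextremal Kerr-anti de Sitter black holes are stable under the equation $\Box_g\psi+\frac{\alpha}{l^2}\psi=0$. We allow any $\alpha<\frac94$ with Dirichlet conditions and any $\frac54<\alpha<\frac94$ with Neumann conditions. If the Hawking–Reall bound $r_+^2\ge|a|l$ holds, equality included, then the non-degenerate energy is uniformly bounded with no loss of derivatives. Regular solutions are moreover bounded pointwise, and their energy decays logarithmically. If $r_+^2<|a|l$, there is an exponentially growing mode for every sufficiently large azimuthal number. The first statement contains a conjecture of Holzegel and Warnick, and the second answers a question left open by Dold. The proofs rest on an explicit twisting function, an estimate for the angular momentum extracted through the horizon, and a finite dimensional index argument which turns negative energy into a growing mode.

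## 1 Introduction

Linear waves on a fixed black hole exterior are the simplest model of the black hole stability problem. For a cosmological constant $\Lambda=-3/l^2$ the basic backgrounds are the Kerr-AdS spacetimes [4], with mass $M$, rotation parameter $|a|<l$ and horizon radius $r_+$. The basic equation is

$$\Box_g\psi+\frac{\alpha}{l^2}\psi=0, \tag{1}$$

where $\alpha<\frac94$ is the Breitenlohner–Freedman bound [2]. Infinity is timelike, so a boundary condition is required. The Dirichlet problem is well posed for all $\alpha<\frac94$ [14, 20], and the Neumann problem for $\frac54<\alpha<\frac94$ [21]. Hawking and Reall [12] observed that the Killing field $K$ which generates the horizon is timelike on the whole exterior when $r_+^2>|a|l$. This suggested that their bound separates stable from unstable black holes.

The first boundedness theorem for (1) is due to Holzegel [13]. It treats Dirichlet conditions for $|a|$ below some $a_{max}$, using a Hardy inequality and the redshift. Holzegel and Warnick [17] extended it to all $r_+^2>|a|l$. For Neumann conditions they needed $|a|/l$ to be small as well, and they conjectured on numerical grounds that this restriction is unnecessary. Holzegel and Smulevici [15] proved logarithmic decay for Dirichlet conditions and $r_+^2>|a|l$, provided that $\alpha\le1$, or $\alpha\le2$ and $|a|<l/2$, or $a$ is small. They showed in [16] that this rate is sharp. None of these results covers $r_+^2=|a|l$.

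In the other direction, Dold [8] adapted a method of Shlapentokh-Rothman [19] to construct growing modes. For a given $\alpha$ he finds them on certain black holes beyond the bound. For a given black hole beyond the bound he finds Dirichlet modes for certain $\alpha$. He leaves open whether they exist when both the black hole and $\alpha$ are prescribed. For gravitational perturbations, data of negative canonical energy are constructed in [11] and stationary modes in [10].

In this paper we prove the following for every subextremal Kerr-AdS spacetime, both boundary conditions, and every $\alpha$ in the ranges above.

- If $r_+^2\ge|a|l$, the energy is uniformly bounded (Theorem 4.1). Regular solutions are bounded pointwise (Corollary 4.1) and decay logarithmically (Theorem 5.1).
- If $r_+^2<|a|l$, there are infinitely many exponentially growing modes (Theorem 6.1).

Thus uniform boundedness holds **if and only if** $r_+^2\ge|a|l$.

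There are three new ingredients. The first is an explicit twisting function. Twisted derivatives come from [2, 21], and [17] reduced the Neumann conjecture to finding a suitable function to twist with. Ours works for all masses and both boundary conditions.

The second concerns $r_+^2=|a|l$. Here $K$ becomes null on the equator of the conformal boundary, and its energy loses control of $\partial_\phi\psi$. We recover that derivative from the angular momentum of $\psi$. To bound the flux of angular momentum we separate off the superradiant frequencies, an idea of Dafermos and Rodnianski [7]. Near the horizon we use their redshift estimates [6], as does [13].

The third is a proof that negative $K$-energy at a fixed azimuthal number forces a growing mode. We apply a version of the Kelvin–Tait–Chetaev theorem of mechanics [5] to Galerkin approximations. A sign in the Kerr-AdS metric then keeps the approximate frequencies away from zero. The argument is related to the Pontryagin space theory of the Klein–Gordon equation [18]. Unlike those of [8, 19], it does not perturb a real mode, so no parameter has to be tuned.

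The paper is organized as follows. Section 2 introduces the backgrounds, and Section 3 the class of solutions and the basic identities. Boundedness is proved in Section 4, decay in Section 5 and growth in Section 6. We close with some comments and an appendix on radial decay.

## 2 The black hole backgrounds

By scaling and reflection we take $l=1$ and $0\le a<1$. Put

$$\Delta=(r^2+a^2)(1+r^2)-2Mr,\quad \Delta_\theta=1-a^2\cos^2\theta,\quad \varrho^2=r^2+a^2\cos^2\theta,\quad \Xi=1-a^2 .$$

We always assume that the black hole is *subextremal*, meaning that the largest root $r_+>0$ of $\Delta$ is simple. With $b_+=r_+^2+a^2$ we have

$$\Delta=(r-r_+)\Pi,\qquad \Pi=r^3+r_+r^2+(1+b_+)r-a^2/r_+ .$$

On $[r_+,\infty)$ we have $\Pi\simeq r^3$ and, by convexity, $\Delta'>0$. The positive constants $c,C$ and those implicit in $\lesssim,\simeq$ depend only on the black hole, on $\alpha$ and on the boundary condition, unless we say otherwise.

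In Boyer–Lindquist coordinates $(t,r,\theta,\tilde\phi)$ let $T=\partial_t$ and $\Phi=\partial_{\tilde\phi}$. The volume density is $\Xi^{-1}\varrho^2\sin\theta$, and

$$\varrho^2g^{-1}=\Delta\partial_r^2+\Delta_\theta\partial_\theta^2-\frac{\big((r^2+a^2)T+a\Xi\Phi\big)^2}{\Delta}+\frac{\big(a\sin^2\theta\,T+\Xi\Phi\big)^2}{\Delta_\theta\sin^2\theta}.$$

Let $\Omega=a\Xi/b_+$, $K=T+\Omega\Phi$ and $\phi=\tilde\phi-\Omega t$. In the coordinates $(t,r,\theta,\phi)$ we have $K=\partial_t$, $\Phi=\partial_\phi$ and

$$\varrho^2g^{-1}=-AK^2+2BK\Phi+W\Phi^2+\Delta\partial_r^2+\Delta_\theta\partial_\theta^2 .$$

Writing $\varrho_+^2=r_+^2+a^2\cos^2\theta$, the coefficients are

$$A=\frac{(r^2+a^2)^2}{\Delta}-\frac{a^2\sin^2\theta}{\Delta_\theta},\qquad B=\Omega\Big[\frac{(r^2+a^2)(r+r_+)}{\Pi}+\frac{\varrho_+^2}{\Delta_\theta}\Big],$$

$$W=\frac{\Xi^2}{b_+^2}\Big[\frac{\varrho_+^4}{\Delta_\theta\sin^2\theta}-\frac{a^2(r^2-r_+^2)^2}{\Delta}\Big]. \tag{2}$$

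The functions $B$ and $W_1=W-\Delta_\theta/\sin^2\theta$ are smooth and bounded on $\Sigma=[r_+,\infty)\times S^2$. The following sign is used for both stability and instability:

$$B\ge c>0\qquad\text{if } a>0. \tag{3}$$

To include the future horizon, set $t^\star=t+h(r)$, where

$$h'=\frac b\Delta,\qquad h(\infty)=0,\qquad b=\frac{2Mr}{1+r^2}=r^2+a^2-\frac{\Delta}{1+r^2}.$$

Note that $b(r_+)=b_+$. The slices of constant $t^\star$ are those of [13], and we identify each of them with $\Sigma$. In the coordinates $(t^\star,r,\theta,\phi)$ the operator $P=-\varrho^2(\Box_g+\alpha)$ is

$$P=A_\star K^2-(2b\partial_r+b'+2B\Phi)K+L,\qquad L=-\partial_r\Delta\partial_r+L_S-W_1\Phi^2-\alpha\varrho^2 . \tag{4}$$

Here $L_S=-\operatorname{div}_S\Delta_\theta\nabla_S$ is formed with the unit round sphere, and

$$A_\star=A-\frac{b^2}{\Delta}=\frac{r^2+a^2+b}{1+r^2}-\frac{a^2\sin^2\theta}{\Delta_\theta}\ge\frac{\Xi r^2}{1+r^2}.$$

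Thus $A_\star\simeq1$.

## 3 The dynamics

Functions are complex valued. Unmarked spatial integrals, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(\Sigma,dr\,d\omega)$, where $d\omega$ is the round measure. We write $\langle\cdot,\cdot\rangle_+$ and $|\cdot|_+$ for the $L^2(d\omega)$ product and norm at $r=r_+$. A subscript $m$ on a function space denotes the subspace where $\Phi u=imu$.

### 3.1 The twisting function

Let $s=\frac32+\sqrt{9/4-\alpha}$ for Dirichlet conditions and $s=\frac32-\sqrt{9/4-\alpha}$ for Neumann conditions. In both cases $s>\frac12$ and $\alpha=s(3-s)$, and the boundary condition selects the behaviour $\psi\sim r^{-s}$. Define

$$p=r(r^2+a^2)-r_+b_+,\qquad f=\Delta_\theta^{-s/2}\exp\Big(-s\int_{r_+}^r\frac p\Delta\,dr\Big).$$

The quotient $p/\Delta$ is smooth up to $r_+$ and equals $r^{-1}+O(r^{-3})$. The twisted derivatives $\tilde\partial=f\partial f^{-1}$ are

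$$\tilde\partial_r=\partial_r+\frac{sp}{\Delta},\qquad \tilde\partial_\theta=\partial_\theta+\frac{sa^2\sin\theta\cos\theta}{\Delta_\theta}.$$

Let a star denote the formal adjoint. Using $p'=3r^2+a^2$ and $3s-\alpha=s^2$, we find

$$-\partial_r\Delta\partial_r-\alpha r^2=\tilde\partial_r^*\Delta\tilde\partial_r+sa^2+s^2U_1,\qquad U_1=r^2-\frac{p^2}\Delta,$$

$$-\frac1{\sin\theta}\partial_\theta\sin\theta\,\Delta_\theta\partial_\theta-\alpha a^2\cos^2\theta=\tilde\partial_\theta^*\Delta_\theta\tilde\partial_\theta-sa^2+s^2\frac{a^2\Xi\cos^2\theta}{\Delta_\theta}.$$

The terms $\pm sa^2$ cancel in the sum. Hence, with $U=U_1+a^2\Xi\cos^2\theta/\Delta_\theta$, the operator $L$ belongs to the Hermitian form $Q(u,w)$ whose quadratic form is

$$Q(u)=\int\Delta|\tilde\partial_ru|^2+\Delta_\theta|\tilde\partial_\theta u|^2+W|\Phi u|^2+s^2U|u|^2 . \tag{5}$$

To compute $U_1$, put $n=r^2+rr_++b_+$. Then $p=(r-r_+)n$ and $\Pi=rn+r-a^2/r_+$, so that

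$$\Pi U_1=r^2\Pi-pn=r^3-a^2r^2/r_++(r_+b_+-a^2r)n .$$

Expanding gives

$$\Pi U_1=\Xi r^3+\frac{r_+^4-a^2}{r_+}\,r^2+(r_+^4-a^4)\,r+r_+b_+^2 . \tag{6}$$

In particular $U$ is bounded. Undoing the angular twist, we also have

$$Q(u)=\int\Delta|\tilde\partial_ru|^2+\Delta_\theta|\nabla_Su|^2+W_1|\Phi u|^2+U_2|u|^2, \tag{7}$$

where $U_2=s^2U_1+sa^2-\alpha a^2\cos^2\theta$ is bounded.

### 3.2 The class of solutions

Let $V$ be the space of functions on $\Sigma$ with

$$\|u\|_V^2=\int r^4|\tilde\partial_ru|^2+|\nabla_Su|^2+|u|^2<\infty .$$

Let $V^{\deg}$ be the larger space in which $\Delta$ replaces $r^4$. The *non-degenerate energy* on the slice $t^\star=\tau$ is

$$E[\psi](\tau)=\|\psi(\tau)\|_V^2+\|K\psi(\tau)\|^2 .$$

For Dirichlet conditions it is equivalent to the energy of [13], by Lemma A.1. For Neumann conditions it is equivalent to the twisted energy norm of [17, 21].

Let $\mathcal D$ consist of the smooth $u\in V$ such that $Lu\in L^2$ and $\langle Lu,w\rangle=Q(u,w)$ for all $w\in V$. This identity imposes nothing at the horizon, because $\Delta(r_+)=0$. At infinity it is the weak form of the Neumann condition $r^{4-s}\tilde\partial_ru\to0$. In the Dirichlet case the boundary condition is already contained in $u\in V$.

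**Definition 3.1.** A smooth function $\psi$ on $[0,\infty)\times\Sigma$ is *regular* if it contains finitely many azimuthal modes, lies in $C^\infty([0,\infty);V)$, and takes values in $\mathcal D$.

We use Warnick's well-posedness theorem ([21], see also [17, Theorem 1.1]). It states that data $(\psi,K\psi)|_{t^\star=0}\in V\times L^2$ determine a unique weak solution of (1) with the chosen boundary condition, and that $E[\psi](\tau)\le C_{\tau_1}E[\psi](0)$ for $0\le\tau\le\tau_1$. The solution operators form a weakly, hence strongly, continuous semigroup on $V\times L^2$.

The data of regular solutions are dense. To see this, approximate by data which have finitely many azimuthal modes and are smooth near $r_+$. Then average the solution over short forward time translations. The result lies in $C^\infty([0,\infty);V)$. It is smooth for $r>r_+$ by ellipticity of $-\partial_r\Delta\partial_r+L_S$. Its data are still smooth near $r_+$ by finite speed of propagation. After a cut-off in $r$, the ordinary Cauchy theory therefore gives smoothness up to the horizon for all times.

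We prove all estimates for regular solutions. They extend by continuity to limits in the norms on their right hand sides.

### 3.3 Vectorfield multipliers

Define the $K$-energy and the angular momentum by

$$E_K=\int A_\star|K\psi|^2+Q(\psi),\qquad J=\int B|\Phi\psi|^2+\operatorname{Re}\langle b\partial_r\psi-A_\star K\psi,\Phi\psi\rangle .$$

For regular $\psi$, pair (4) with $K\psi$ and with $\Phi\psi$ and integrate by parts. The terms containing $b$ contribute nothing at infinity, by Lemma A.1. We obtain

$$\frac{d}{d\tau}E_K+2b_+|K\psi|_+^2=2\operatorname{Re}\langle P\psi,K\psi\rangle, \tag{8}$$

$$\frac{d}{d\tau}J=b_+\operatorname{Re}\langle\Phi\psi,K\psi\rangle_+-\operatorname{Re}\langle P\psi,\Phi\psi\rangle . \tag{9}$$

### 3.4 Modes

If $\Phi u=imu$, then $P(e^{-i\sigma t^\star}u)=e^{-i\sigma t^\star}P(\sigma)u$, where

$$P(\sigma)=L+i\sigma(2b\partial_r+b')-2\sigma mB-\sigma^2A_\star .$$

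Returning to the time $t$ gives Carter's separation [4]:

$$e^{-i\sigma h}P(\sigma)e^{i\sigma h}=L-2\sigma mB-\sigma^2A=\Big(\tilde\partial_r^*\Delta\tilde\partial_r+s^2U_1-\frac{G^2}\Delta\Big)+\mathcal S . \tag{10}$$

Here $G=(r^2+a^2)\sigma+m\Omega(r^2-r_+^2)$. The angular operator $\mathcal S=L_S+Z$ acts on $L^2_m(S^2)$, with

$$Z=\frac{(m\Xi\varrho_+^2/b_+-a\sigma\sin^2\theta)^2-m^2\Delta_\theta^2}{\Delta_\theta\sin^2\theta}+sa^2-\alpha a^2\cos^2\theta .$$

The function $Z$ is smooth on $S^2$, is real for real $\sigma$, and satisfies $|Z|\lesssim1+m^2+|\sigma|^2$.

## 4 Boundedness under the Hawking–Reall bound

**Theorem 4.1.** Fix a Kerr-AdS spacetime with $|a|<l$ and $r_+^2\ge|a|l$. Impose Dirichlet conditions with $\alpha<\frac94$, or Neumann conditions with $\frac54<\alpha<\frac94$. Then every finite energy solution of (1) satisfies

$$E[\psi](\tau)\le C\,E[\psi](0)\qquad\text{for all }\tau\ge0 .$$

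Set $E_2[\psi]=E[\psi](0)+E[K\psi](0)+E[\Phi\psi](0)$. Let $\gamma=s$ in the Neumann case, and fix any $\gamma\in(\frac12,\frac32)$ in the Dirichlet case. Constants may depend on $\gamma$.

**Corollary 4.1.** Under the same assumptions, regular solutions satisfy, for all $\tau\ge0$,

$$\|\psi(\tau)\|^2_{H^2(r\le2r_+)}+\sup_\Sigma|r^\gamma\psi(\tau)|^2\le C\Big(E_2[\psi]+\|\psi(0)\|^2_{H^2(r\le2r_+)}\Big).$$

In this section and the next we assume $r_+^2\ge a$.

### 4.1 Positivity of energy

**Lemma 4.1.** We have $U\ge c$ and $W\ge c\,(\cot^2\theta+r^{-2}+r_+^4-a^2)$.

*Proof.* Since $r_+^4\ge a^2\ge a^4$, all coefficients in (6) are non-negative, and the leading one is positive. This gives $U\ge c$. Next,

$$1-\frac{(r^2-r_+^2)^2}{\Delta}=\frac{(1+a^2+2r_+^2)\,r+(r_+^4-a^2)/r_+}{\Pi}\ge\frac r\Pi .$$

Inserting this and $\varrho_+^4/\Delta_\theta\ge r_+^4$ into (2), we get

$$b_+^2\Xi^{-2}W\ge r_+^4\cot^2\theta+(r_+^4-a^2)+a^2r/\Pi .\qquad\square$$

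Thus every term in (5) is non-negative. The form $Q(u)$ controls $\|u\|^2$, and it controls $\int|\nabla_Su|^2$ over any bounded range of $r$. Moreover

$$\|u\|_{V^{\deg}}^2\lesssim Q(u)+\|\Phi u\|^2, \tag{11}$$

and the last term can be omitted if $r_+^2>a$.

### 4.2 The redshift

We need the redshift estimate of [6] in the following form. Write $Q_{r\ge r_0}$ for the integral (5) restricted to $r\ge r_0$.

**Lemma 4.2.** There are $r_0\in(r_+,2r_+)$, a vectorfield $N=K-\epsilon_0\chi(r)\partial_r$ with $\epsilon_0>0$ and $\chi\ge0$ of bounded support, and a Hermitian energy

$$E_N\simeq E_K+\|r^2\tilde\partial_r\psi\|^2,$$

such that every regular function $\psi$ satisfies

$$\frac d{d\tau}E_N+cE_N+c|\Phi\psi|_+^2\le2\operatorname{Re}\langle P\psi,N\psi\rangle+C\Big(\|\psi\|^2+\|K\psi\|^2+Q_{r\ge r_0}(\psi)\Big). \tag{12}$$

The bracket on the right is $\lesssim E_K$.

*Proof.* Write $\dot\psi=K\psi$, $\psi'=\partial_r\psi$ and $\Gamma=\Delta_\theta|\partial_\theta\psi|^2+W|\Phi\psi|^2$. By Lemma 4.1, $\Gamma\simeq|\nabla_S\psi|^2$ on bounded ranges of $r$. Let $\chi(r_+)=1$. Integrating (4) by parts gives

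$$-2\operatorname{Re}\langle P\psi,\chi\psi'\rangle=\frac{d}{d\tau}E_Y+\int_{r=r_+}\Big(\Gamma+2B\operatorname{Re}(\dot\psi\,\Phi\bar\psi)-A_\star|\dot\psi|^2\Big)d\omega+\int\mathbf K,$$

where

$$E_Y=2\int\chi\Big(b|\psi'|^2+\operatorname{Re}\big[(B\Phi\psi-A_\star\dot\psi)\bar\psi'\big]\Big)$$

and

$$\begin{aligned}\mathbf K={}&(\chi\Delta'-\chi'\Delta)|\psi'|^2+\chi'\Gamma+\chi\,\partial_rW\,|\Phi\psi|^2-\partial_r(\chi A_\star)|\dot\psi|^2\\&+2\operatorname{Re}\big[\chi(b'\dot\psi+\alpha\varrho^2\psi)\bar\psi'+\partial_r(\chi B)\,\dot\psi\,\Phi\bar\psi\big].\end{aligned}$$

The function $\partial_rW$ is smooth and depends only on $r$. Choose $\chi'(r_+)$ so large that the second term of $\mathbf K$ dominates the third at $r_+$. Since $\Delta(r_+)=0<\Delta'(r_+)$, there is an $r_0$ such that

$$\mathbf K\ge c\,(|\psi'|^2+\Gamma)-C(|\psi|^2+|\dot\psi|^2)\qquad\text{for }r\le r_0 .$$

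For $r\ge r_0$, $|\mathbf K|$ is bounded by a multiple of the integrand of $E_K$.

Put $E_N=E_K+\epsilon_0E_Y$, and add $\epsilon_0$ times the identity above to (8). For small $\epsilon_0$, Cauchy–Schwarz gives the stated equivalence for $E_N$. It also shows that the total horizon term is at least $c|\Phi\psi|_+^2$. This proves (12). $\square$

Now let $\psi$ be a regular solution and $D=E[\psi](0)$. By (8), $E_K\lesssim D$ at all times. Inserting this in (12), we obtain for all $\tau$ and every time interval $I$

$$E_N(\tau)\lesssim D,\qquad\int_0^\infty|K\psi|_+^2\,d\tau\lesssim D,\qquad\int_I|\Phi\psi|_+^2\,d\tau\lesssim(1+|I|)D . \tag{13}$$

In view of (11), this proves Theorem 4.1 for $r_+^2>a$. For $r_+^2=a$ it remains to bound $\|\Phi\psi\|$.

### 4.3 Estimates at a fixed frequency

**Lemma 4.3.** Let $\sigma\in\mathbb R$, $u\in\mathcal D_m$ and $F=P(\sigma)u$. Put $\mathcal N^2=Q(u)+\|r^2\tilde\partial_ru\|^2+\sigma^2\|u\|^2$. Then

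$$\sigma b_+|u|_+^2=-\operatorname{Im}\langle F,u\rangle, \tag{14}$$

$$\mathcal N^2\lesssim\|F\|^2+(\sigma^2+|\sigma m|)\|u\|^2 . \tag{15}$$

Furthermore, there is an $\epsilon>0$ such that

$$\mathcal N^2+m^2|u|_+^2\lesssim\|F\|^2\qquad\text{if }\sigma m\le0\text{ and }|\sigma|\le2\epsilon|m| . \tag{16}$$

All constants, including $\epsilon$, are independent of $\sigma$ and $m$.

*Proof.* The imaginary part of $\langle P(\sigma)u,u\rangle$ gives (14). The real part gives

$$Q(u)=\operatorname{Re}\langle F,u\rangle+\int(2\sigma mB+\sigma^2A_\star)|u|^2+2\sigma\operatorname{Im}\langle b\partial_ru,u\rangle .$$

For the function $e^{-i\sigma t^\star}u$, the energy $E_N\simeq\mathcal N^2$ is constant in time. So (12) yields

$$\mathcal N^2+m^2|u|_+^2\lesssim\|F\|\mathcal N+Q(u)+\sigma^2\|u\|^2 .$$

Insert the formula for $Q(u)$, and absorb terms using $\|u\|+\|b\partial_ru\|\lesssim\mathcal N$. With constants $C_1,C_2>0$ this leaves

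$$\mathcal N^2+m^2|u|_+^2\le C_1\big(\|F\|^2+\sigma^2\|u\|^2\big)+C_2\,\sigma m\int B|u|^2 ,$$

which implies (15).

Now consider the range in (16). If $a>0$, then by (3) the last term is at most $-c\epsilon^{-1}\sigma^2\|u\|^2$. For small $\epsilon$ it cancels $C_1\sigma^2\|u\|^2$. If $a=0$, then $B=0$, and $\sigma^2\|u\|^2\le4\epsilon^2\|\Phi u\|^2\lesssim\epsilon^2Q(u)$ can be absorbed on the left. $\square$

### 4.4 The borderline case

Let $r_+^2=a$, so that $a>0$. The energy is additive over azimuthal modes. We may therefore assume $\Phi\psi=im\psi$, as long as no constant depends on $m$. By (13),

$$X=\sup_{\tau\ge0}\|\Phi\psi(\tau)\|^2\lesssim m^2D<\infty .$$

By (3) and (13) we also have $c\|\Phi\psi(\tau)\|^2\le J(\tau)+CD$ and $|J(0)|\lesssim D$. It thus suffices to bound the increase of $J$.

Fix $\tau\ge0$ and $\lambda\ge1$. Let $\xi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put

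$$\xi(t^\star)=\xi_0(t^\star/\lambda)\,\xi_0\big((\tau+\lambda-t^\star)/\lambda\big).$$

Outside $I=[0,\lambda]\cup[\tau,\tau+\lambda]$ this is the indicator function of $[0,\tau]$. By (9) and (13), $\int_I|dJ/dt^\star|\,dt^\star\lesssim\lambda^{1/2}D$. Since $\operatorname{Re}\langle\Phi\psi,\psi\rangle_+=0$, it follows that

$$J(\tau)-J(0)\le C\lambda^{1/2}D+b_+\int_{\mathbb R}\operatorname{Re}\langle\Phi(\xi\psi),K(\xi\psi)\rangle_+\,dt^\star . \tag{17}$$

Write $\xi\psi=(2\pi)^{-1/2}\int e^{-i\sigma t^\star}u_\sigma\,d\sigma$, with $u_\sigma\in\mathcal D_m$. The integral in (17) equals $-\int\sigma m|u_\sigma|_+^2\,d\sigma$. For every real $\sigma$ we have

$$-\sigma m|u_\sigma|_+^2\le C\big(\|P(\sigma)u_\sigma\|^2+\sigma^2|u_\sigma|_+^2\big).$$

Indeed, this is trivial if $\sigma m\ge0$ or $|\sigma|\ge2\epsilon|m|$, and otherwise it follows from (16). By Plancherel, the integral in (17) is therefore at most

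$$C\int_{\mathbb R}\Big(\|P(\xi\psi)\|^2+|K(\xi\psi)|_+^2\Big)dt^\star .$$

The second term contributes at most $CD$, by (13) and the trace inequality $|\psi|_+^2\lesssim E_N$. For the first term we compute

$$P(\xi\psi)=A_\star(2\xi'K\psi+\xi''\psi)-\xi'(2b\partial_r+b'+2B\Phi)\psi .$$

This is supported in $I$, and its squared norm is $\lesssim\lambda^{-2}(D+X)$. Taking the supremum over $\tau$ in (17), we conclude that

$$X\le C\lambda^{1/2}D+C\lambda^{-1}X,$$

with $C\ge1$ independent of $m$ and $\lambda$. Since $X$ is finite, the choice $\lambda=2C$ gives $X\lesssim D$. This completes the proof of Theorem 4.1. $\square$

### 4.5 Higher order energies and pointwise bounds

We prove Corollary 4.1. Apply Theorem 4.1 to $\psi$, $K\psi$ and $\Phi\psi$. By (4) and (7), at each time

$$(\tilde\partial_r^*\Delta\tilde\partial_r+L_S+1)\psi=F_0,\qquad\|F_0\|^2\lesssim E_2,$$

weakly against all of $V$. Expand $\psi=\sum R_j(r)Y_j$ in orthonormal eigenfunctions of $L_S+1$, with eigenvalues $\mu_j\ge1$. Testing with $R_jY_j$ and summing gives

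$$\sum_j\mu_j\int_{r_+}^\infty\big(\Delta|\tilde\partial_rR_j|^2+\mu_j|R_j|^2\big)dr\le\|F_0\|^2\lesssim E_2 . \tag{18}$$

By Lemma A.1, $r^{2\gamma}\sum\mu_j^{1+\delta}|R_j(r)|^2\lesssim E_2$ for $r\ge2r_+$. Since $H^{1+\delta}(S^2)\subset L^\infty(S^2)$, the pointwise bound holds there.

On $r\le2r_+$, (18) and the equation control $\nabla_S^2\psi$, $\Delta^{1/2}\nabla_S\partial_r\psi$ and $\Delta\partial_r^2\psi$ in $L^2$. To remove the weights we commute with the redshift, as in [6, 13]. Let $w=\zeta(r)\partial_r\psi$, where $\zeta$ equals $1$ near $r_+$ and is supported in $r<r_0$. Differentiating (4) gives

$$Pw=\Delta'\partial_rw+F_1 .$$

The error $F_1$ is supported in $r<r_0$. It is a combination, with bounded coefficients, of $\psi$, its first derivatives, $K^2\psi$, $K\partial_r\psi$, $K\Phi\psi$, $\Phi^2\psi$ and $\Delta\partial_r^2\psi$. Hence $\|F_1\|^2+\|w\|^2+\|Kw\|^2\lesssim E_2$.

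Apply (12) to $w$. The term $-2\epsilon_0\int\chi\Delta'|\partial_rw|^2$ on the right is non-positive, and $Q_{r\ge r_0}(w)=0$. Therefore

$$\frac d{d\tau}E_N[w]+cE_N[w]\le CE_2^{1/2}E_N[w]^{1/2}+CE_2 .$$

It follows that $E_N[w](\tau)\lesssim E_N[w](0)+E_2$. This is the missing part of the $H^2$ bound. Sobolev embedding then gives the pointwise bound on $r\le2r_+$. $\square$

## 5 Decay under the Hawking–Reall bound

**Theorem 5.1.** Under the assumptions of Theorem 4.1, regular solutions satisfy

$$E[\psi](\tau)\le\frac{C\,E_2[\psi]}{\log^2(2+\tau)} .$$

Moreover, $E[\psi](\tau)\to0$ for every finite energy solution.

As in [15], the rate comes from an estimate whose constant grows exponentially with the frequency. To include the borderline case, we measure frequency with respect to $K-\epsilon\Phi$, where $\epsilon$ is the constant in (16).

### 5.1 The estimate on the real axis

**Proposition 5.1.** Let $\beta\in\mathbb R$, $\nu=1+|\beta|$ and $\sigma=\beta-\epsilon m$. If $u\in\mathcal D_m$ and $F=P(\sigma)u$, then

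$$\|u\|_V+|\sigma|\|u\|\le Ce^{C\nu}\|F\|,$$

with $C$ independent of $\beta$ and $m$.

*Proof.* If $|\beta|\le\epsilon|m|/2$, then $\sigma m\le0$ and $\epsilon|m|/2\le|\sigma|\le2\epsilon|m|$. The claim then follows from (16) and (11).

Otherwise $|m|+|\sigma|\lesssim\nu$, and (15) and (11) give

$$\|u\|_V^2\lesssim\|F\|^2+\nu^2\|u\|^2 . \tag{19}$$

It remains to show that $\|u\|\le Ce^{C\nu}\|F\|$. If $|\sigma|\le c_0/\nu$ with $c_0$ small, this follows from (15) and $\|u\|\lesssim\mathcal N$. So assume $|\sigma|\ge c_0/\nu$.

The operator $\mathcal S$ is self-adjoint. Its eigenprojections preserve $\mathcal D_m$ and commute with $P(\sigma)$. By orthogonality we may assume

$$e^{-i\sigma h}u=R(r)Y,\qquad e^{-i\sigma h}F=\hat F(r)Y,\qquad\mathcal SY=\mu Y,\qquad\|Y\|_{L^2(S^2)}=1 .$$

We have $\mu\ge-C\nu^2$, and (19) gives $\mu\|u\|^2\le C(\|F\|^2+\nu^2\|u\|^2)$. So either the claim already holds, or $|\mu|\lesssim\nu^2$. Assume the latter.

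With $y=\Delta\tilde\partial_rR$, equation (10) reads

$$R'=-\frac{sp}\Delta R+\frac y\Delta,\qquad y'=\frac{sp}\Delta y+\Big(s^2U_1+\mu-\frac{G^2}\Delta\Big)R-\hat F .$$

Put $k=b_+^2\sigma^2+\nu^2\Delta$ and $\mathcal E=|R|^2+|y|^2/k$. Since $k'\ge0$,

$$\mathcal E'\le\frac Cr\,\mathcal E+\frac2k\Big|\frac{k-G^2}\Delta+s^2U_1+\mu\Big|\,|R||y|+\frac{2|\hat F||y|}k .$$

Because $G=b_+\sigma+(\sigma+m\Omega)(r^2-r_+^2)$, we have $|k-G^2|\lesssim\nu^2\Delta$. Also $k^{-1/2}\le\nu^{-1}\Delta^{-1/2}$ and $k^{-1/2}\lesssim\nu$. Hence

$$\mathcal E'\le C\big(r^{-1}+\nu\Delta^{-1/2}\big)\mathcal E+C\nu|\hat F|^2 .$$

Since $u$ is smooth at the horizon, $|y|\to b_+|\sigma||u|_+$ as $r\to r_+$. By (14) it follows that

$$\mathcal E(r_+)=2|u|_+^2\lesssim\nu\|F\|\|u\| .$$

The function $\Delta^{-1/2}$ is integrable on $(r_+,\infty)$, so Gronwall's inequality gives

$$|R(r)|^2\le Cr^Ce^{C\nu}\big(\|F\|\|u\|+\|F\|^2\big).$$

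We use this for $r\le\bar r$. For $r\ge\bar r$ we use the tail bound (25) of the appendix together with (19). The result is

$$\|u\|^2\le C\bar r^{\,C+1}e^{C\nu}\big(\|F\|\|u\|+\|F\|^2\big)+C\bar r^{\,1-2\gamma}\big(\|F\|^2+\nu^2\|u\|^2\big).$$

Take $\bar r$ to be a large multiple of $\nu^{2/(2\gamma-1)}$. The term containing $\nu^2\|u\|^2$ is then absorbed, and the claim follows. $\square$

### 5.2 Proof of Theorem 5.1

We use a theorem of Batty and Duyckaerts [1], which extends one of Burq [3]. Suppose that $\mathcal K$ generates a bounded, strongly continuous semigroup and has no spectrum on $i\mathbb R$. Suppose also that $\|(\mathcal K+i\beta)^{-1}\|\le Ce^{C|\beta|}$ for real $\beta$. Then

$$\|e^{\tau\mathcal K}\mathcal K^{-1}\|\le C'/\log(2+\tau).$$

Compose the solution operator at time $\tau$ with the rotation by $-\epsilon\tau$. This does not change $E$, so by Theorem 4.1 we obtain a bounded semigroup on $V\times L^2$. Its generator $\mathcal K$ acts as $K-\epsilon\Phi$. The data of regular solutions form a dense invariant subspace of its domain, hence a core.

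Let $\psi$ be a regular solution with azimuthal number $m$, and put

$$\eta=(K-\epsilon\Phi+i\beta)\psi=(K+i\sigma)\psi .$$

At $t^\star=0$, equation (4) gives

$$P(\sigma)\psi=(2b\partial_r+b'+2B\Phi)\eta-A_\star(K\eta-i\sigma\eta).$$

Since $|\sigma|\|\eta\|\le|\beta|\|\eta\|+\epsilon\|\Phi\eta\|$, the right side has norm $\lesssim\nu E[\eta](0)^{1/2}$. Proposition 5.1 now yields $E[\psi](0)\le Ce^{C\nu}E[\eta](0)$. Summing over $m$ and using the core, we obtain

$$\|x\|\le Ce^{C|\beta|}\|(\mathcal K+i\beta)x\|$$

for all $x$ in the domain of $\mathcal K$, in the norm of $V\times L^2$.

The spectrum of $\mathcal K$ lies in the closed left half plane. A spectral point on $i\mathbb R$ would be a boundary point of the spectrum, and so an approximate eigenvalue. The last inequality excludes this and gives the required resolvent bound. The decay estimate follows. The final assertion follows from it by density and Theorem 4.1. $\square$

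## 6 Growth beyond the Hawking–Reall bound

**Theorem 6.1.** Fix a subextremal Kerr-AdS spacetime with $0<|a|<l$. Impose Dirichlet conditions with $\alpha<\frac94$, or Neumann conditions with $\frac54<\alpha<\frac94$. For an integer $m\ne0$ the following are equivalent.

1. $Q(u)<0$ for some $u\in V_m$.
2. Equation (1) has a regular solution $e^{-i\sigma t^\star}u$ with $0\ne u\in\mathcal D_m$ and $\operatorname{Im}\sigma>0$.

If $r_+^2<|a|l$, both statements hold for all sufficiently large $|m|$.

Statement 2 implies statement 1 directly. For such a mode $E_K(\tau)=e^{2\tau\operatorname{Im}\sigma}E_K(0)$, and this is non-increasing by (8). Hence $E_K(0)\le0$, which forces $Q(u)<0$.

The rest of the section proves the other two assertions. Constants may now depend on $m$.

### 6.1 Negative energy

Let $r_+^2<a$. By (2),

$$\lim_{r\to\infty}W(r,\pi/2)=\Xi^2b_+^{-2}(r_+^4-a^2)<0 .$$

Choose a real, smooth, axisymmetric $\zeta\ne0$ with compact support in $\{W<0\}$. This set avoids the axis and the horizon. Then

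$$Q(e^{im\phi}\zeta)=Q(\zeta)+m^2\int W\zeta^2,$$

which is negative for all large $|m|$. It remains to show that statement 1 implies statement 2.

### 6.2 A finite dimensional lemma

For a Hermitian matrix $\mathbf L$ write $\mathbf L(v)=\langle\mathbf Lv,v\rangle$.

**Lemma 6.1.** Let $\mathbf A,\mathbf B,\mathbf L$ be Hermitian matrices, and let $\eta>0$. Suppose that $\mathbf A>0$, and that $\mathbf L$ is invertible and has a negative eigenvalue. Then there are $\sigma$ with $\operatorname{Im}\sigma>0$ and $v\ne0$ such that

$$\big(\mathbf L-2\sigma(\mathbf B+i\eta)-\sigma^2\mathbf A\big)v=0 .$$

They satisfy $|\sigma|^2\mathbf A(v)\le-\mathbf L(v)$ and $|\sigma||\mathbf B(v)|\le-\mathbf L(v)$.

*Proof.* Replace $\mathbf B$ by $\vartheta\mathbf B$, with $0\le\vartheta\le1$. The determinant is a polynomial in $\sigma$ whose leading coefficient does not depend on $\vartheta$. It has no real root. Indeed, $\sigma=0$ is excluded because $\mathbf L$ is invertible. For real $\sigma\ne0$, pairing the equation with $v$ and taking the imaginary part gives $v=0$.

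The number of roots in the upper half plane is therefore independent of $\vartheta$. For $\vartheta=0$ and $\sigma=ix$ the matrix is $\mathbf L+2\eta x+x^2\mathbf A$. Its lowest eigenvalue changes sign as $x$ runs over $(0,\infty)$. So there is such a root for $\vartheta=0$, and hence for $\vartheta=1$.

For this root,

$$\sigma^{-1}\mathbf L(v)-\sigma\mathbf A(v)=2\mathbf B(v)+2i\eta|v|^2 .$$

The imaginary part gives $\mathbf L(v)+|\sigma|^2\mathbf A(v)<0$. Taking absolute values then gives the second inequality. $\square$

### 6.3 The Galerkin limit

By (7), the form $Q$ is continuous on $V_m^{\deg}$, and on that space

$$Q(u)\ge c\|u\|^2_{V^{\deg}}-C\|u\|^2 . \tag{20}$$

Let $\mathcal C\subset V_m$ consist of the functions which vanish near the horizon. We first check that statement 1 produces an element of $\mathcal C$ with $Q<0$. Since $\int dr/\Delta$ diverges at $r_+$, there are cut-offs $0\le\zeta_j(r)\le1$ which vanish near $r_+$, equal $1$ for $r\ge r_++1/j$, and satisfy $\int\Delta|\zeta_j'|^2dr\to0$. For $u\in V$ the norm $\|u(r)\|_{L^2(S^2)}$ is bounded near $r_+$. Hence $\zeta_ju\to u$ in $V^{\deg}$, as required.

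By (20) and the compactness of $V^{\deg}\subset L^2$ (Lemma A.2), the subspaces of $\mathcal C$ on which $Q$ is negative definite have bounded dimension. Fix one of maximal dimension, $\mathcal C_-\ne0$.

Choose increasing finite dimensional spaces $\mathcal C_n$ with $\mathcal C_-\subset\mathcal C_n\subset\mathcal C$. We arrange that, for every $j$, their union contains a $V$-dense subset of $\{u\in V_m:u=0\text{ for }r\le r_++1/j\}$. Choose $\eta_n\downarrow0$ such that the form $Q_n=Q+\eta_n\|\cdot\|^2$ is non-degenerate on $\mathcal C_n$ and satisfies $Q_n\le-c\|\cdot\|^2$ on $\mathcal C_-$. Constants below may depend on $\mathcal C_-$ but not on $n$.

Apply Lemma 6.1 on $\mathcal C_n$ to the forms given by $A$, $mB$ and $Q_n$. We obtain $\sigma_n$ in the open upper half plane and $v_n\in\mathcal C_n$ with $\|v_n\|=1$ such that

$$Q_n(v_n,w)=\big\langle\big(2\sigma_n(mB+i\eta_n)+\sigma_n^2A\big)v_n,w\big\rangle\qquad\text{for all }w\in\mathcal C_n, \tag{21}$$

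$$|\sigma_n|^2\int A|v_n|^2\le-Q_n(v_n),\qquad c|\sigma_n|\le-Q_n(v_n). \tag{22}$$

The last inequality uses (3) and $m\neq0$. By (20), $-Q_n(v_n)\le C$ and the $v_n$ are bounded in $V^{\deg}$. By (22), the $\sigma_n$ are bounded as well.

**Lemma 6.2.** We have $|\sigma_n|\ge c$.

*Proof.* Let $w_n$ be the $Q_n$-orthogonal projection of $v_n$ onto $\mathcal C_-$. Then $Q_n(v_n-w_n)\ge0$. Otherwise $Q_n$, and with it $Q$, would be negative definite on a space larger than $\mathcal C_-$. Hence

$$-Q_n(v_n)\le-Q_n(w_n).$$

All elements of $\mathcal C_-$ vanish on a fixed neighbourhood of the horizon, outside which $A$ is bounded. Taking $w=w_n$ in (21) therefore gives

$$-Q_n(w_n)=-Q_n(v_n,w_n)\le C|\sigma_n|\|w_n\|\le C|\sigma_n|\big(-Q_n(w_n)\big)^{1/2}.$$

Together with (22) this yields $c|\sigma_n|\le-Q_n(w_n)\le C|\sigma_n|^2$. Since $\sigma_n\ne0$, the claim follows. $\square$

Pass to a subsequence such that $\sigma_n\to\sigma$, and $v_n\to v$ weakly in $V^{\deg}$ and strongly in $L^2$. Then $\sigma\ne0$, $\operatorname{Im}\sigma\ge0$ and $\|v\|=1$. From (21), (22) and Fatou's lemma we obtain

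$$\int A|v|^2<\infty,\qquad Q(v,w)=\big\langle(2\sigma mB+\sigma^2A)v,w\big\rangle\quad\text{for all }w\in\mathcal C . \tag{23}$$

### 6.4 Growth and regularity at the horizon

For complex $\sigma$ the operator $\mathcal S$ is not self-adjoint, so we use Keldysh's theorem [9, Chapter V, Theorem 10.1]. It implies that if a self-adjoint operator has its resolvent in some Schatten class, then the generalized eigenvectors of any bounded perturbation of it span a dense subspace. This applies to $\mathcal S^*=L_S+\bar Z$ on $L_m^2(S^2)$.

Since $v\ne0$, there are thus $\mu\in\mathbb C$, $j\ge1$ and a smooth $Y^*$ with

$$(\mathcal S^*-\bar\mu)^jY^*=0,\qquad R(r):=\int_{S^2}v\,\overline{Y^*}\,d\omega\not\equiv0 .$$

Choose them with $j$ minimal. Then $v(r,\cdot)$ is orthogonal to $(\mathcal S^*-\bar\mu)Y^*$ for every $r$. Test (23) with $w=\zeta(r)Y^*\in\mathcal C$ and use (10). This gives

$$\tilde\partial_r^*\Delta\tilde\partial_rR+\Big(s^2U_1+\mu-\frac{G^2}\Delta\Big)R=0,\qquad\int_{r_+}^{2r_+}\frac{|R|^2}{r-r_+}\,dr<\infty . \tag{24}$$

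It also gives the weak boundary condition at infinity, since $\zeta$ is not required to vanish for large $r$.

The point $r_+$ is a regular singular point of (24), with exponents $\pm i\sigma b_+/\Delta'(r_+)$. Suppose that $\sigma$ is real. As $\sigma\ne0$, the exponents are $\pm i\vartheta$ with $\vartheta$ real and non-zero. Writing $x=r-r_+$, we then have

$$R=c_1x^{i\vartheta}+c_2x^{-i\vartheta}+O(x),\qquad(c_1,c_2)\ne(0,0).$$

This contradicts the integrability in (24). Therefore $\operatorname{Im}\sigma>0$.

The integrability in (24) now selects the exponent with positive real part. So $R$ equals $x^{-i\sigma b_+/\Delta'(r_+)}$ times a function analytic at $r_+$. Since $h-\frac{b_+}{\Delta'(r_+)}\log x$ is analytic at $r_+$, so is $e^{i\sigma h}R$.

Because $\mathcal S$ has compact resolvent, $\mu$ is an eigenvalue of $\mathcal S$. Let $Y$ be a corresponding eigenfunction, and put $u=e^{i\sigma h}RY$. Then $u$ is smooth on $\Sigma$, and $P(\sigma)u=0$ by (10). At infinity $h=O(r^{-4})$ and $\Delta h'=b=O(r^{-1})$, so the factor $e^{i\sigma h}$ affects neither the finiteness of the energy nor the boundary condition. Thus $u\in\mathcal D_m$, and Theorem 6.1 is proved. $\square$

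## 7 Final comments

Theorems 4.1, 5.1 and 6.1 leave no intermediate behaviour. On a subextremal Kerr-AdS exterior with Dirichlet or Neumann conditions, either every finite energy solution decays to zero or some solutions grow exponentially. Which case occurs depends neither on $\alpha$ nor on the choice between the two boundary conditions. This independence fails for general Robin conditions, which can produce growth within the Hawking–Reall range [17].

Unlike the argument of [13], ours uses the exact form of the metric, although the separation of $r$ from $\theta$ is needed only in Sections 5 and 6.4. We do not treat extremal black holes, since both the redshift and the compactness in Section 6.3 require a simple root of $\Delta$. Finally, the proof of Theorem 6.1 gives no lower bound on $\operatorname{Im}\sigma$, and we leave open how the growth rate depends on $m$.

## A Radial decay

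This appendix does not use the Hawking–Reall bound. Recall that $\gamma=s$ for Neumann conditions and $\gamma\in(\frac12,\frac32)$ for Dirichlet conditions. Put $\delta=\min(\frac12,\frac32-\gamma)>0$, and for $\mu\ge1$ let

$$q_\mu(R)=\int_{r_+}^\infty\big(\Delta|\tilde\partial_rR|^2+\mu|R|^2\big)dr .$$

**Lemma A.1.** For $r\ge2r_+$ and $\mu\ge1$ we have $r^{2\gamma}|R(r)|^2\lesssim\mu^{-\delta}q_\mu(R)$. In the Dirichlet case we also have $\int_{r_+}^\infty r^2|R|^2dr\lesssim q_1(R)$.

*Proof.* The difference $\tilde\partial_r-(\partial_r+s/r)$ is multiplication by a function of size $O(r^{-3})$, so we may work with $\partial_r+s/r$. Let $w$ be $R$ multiplied by a cut-off which vanishes near $r_+$ and equals $1$ for $r\ge2r_+$. Then

$$(r^3|w|^2)'+(2s-3)r^2|w|^2=2r^3\operatorname{Re}\big[\bar w\,(w'+sw/r)\big].$$

If $s>\frac32$, integrate up to a finite radius, discard the positive boundary term and apply Cauchy–Schwarz. This proves the second claim.

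For either boundary condition it follows that

$$\int_{2r_+}^\infty r^4|R'+\gamma R/r|^2dr\lesssim q_1(R).$$

With $z=1/r$, $z_0=1/(2r_+)$ and $v=r^\gamma R$, we therefore have

$$\int_0^{z_0}z^{2\gamma-2}\big(|\partial_zv|^2+\mu|v|^2\big)dz\lesssim q_\mu(R).$$

Let $I\subset(0,z_0]$ be an interval of length $z_0\mu^{-1/2}$ containing $z$. Then

$$|v(z)|\le\int_I\big(|\partial_zv|+|I|^{-1}|v|\big).$$

Since $\int_Iz^{2-2\gamma}dz\lesssim\mu^{-\delta}$, Cauchy–Schwarz gives the first claim. $\square$

Taking $\mu=1$ and integrating, we obtain for $\bar r\ge2r_+$

$$\int_{r\ge\bar r}|u|^2\lesssim\bar r^{\,1-2\gamma}\|u\|^2_{V^{\deg}} . \tag{25}$$

**Lemma A.2.** The embedding $V^{\deg}\subset L^2$ is compact.

*Proof.* Rellich's theorem applies on compact subsets of $\{r>r_+\}$, and (25) controls large $r$. Near the horizon, Cauchy–Schwarz in $r$ gives

$$\|u(r)\|^2_{L^2(S^2)}\lesssim\big(1+|\log(r-r_+)|\big)\|u\|^2_{V^{\deg}},$$

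and the right side is integrable at $r_+$. $\square$

## References

[1] C. Batty and T. Duyckaerts, *Non-uniform stability for bounded semi-groups on Banach spaces*, J. Evol. Equ. 8 (2008).

[2] P. Breitenlohner and D. Z. Freedman, *Stability in gauged extended supergravity*, Ann. Physics 144 (1982).

[3] N. Burq, *Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel*, Acta Math. 180 (1998).

[4] B. Carter, *Hamilton–Jacobi and Schrödinger separable solutions of Einstein's equations*, Comm. Math. Phys. 10 (1968).

[5] N. G. Chetaev, *The Stability of Motion*, Pergamon Press, 1961.

[6] M. Dafermos and I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.

[7] M. Dafermos and I. Rodnianski, *A proof of the uniform boundedness of solutions to the wave equation on slowly rotating Kerr backgrounds*, Invent. Math. 185 (2011).

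[8] D. Dold, *Unstable mode solutions to the Klein–Gordon equation in Kerr-anti-de Sitter spacetimes*, arXiv:1509.04971.

[9] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, American Mathematical Society, 1969.

[10] O. Graf, *Stationary gravitational modes on Kerr-anti-de Sitter spacetimes*, arXiv:2506.18524.

[11] S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, *Superradiant instabilities of asymptotically anti-de Sitter black holes*, Class. Quantum Grav. 33 (2016).

[12] S. W. Hawking and H. S. Reall, *Charged and rotating AdS black holes and their CFT duals*, Phys. Rev. D 61 (2000).

[13] G. Holzegel, *On the massive wave equation on slowly rotating Kerr-AdS spacetimes*, arXiv:0902.0973.

[14] G. Holzegel, *Well-posedness for the massive wave equation on asymptotically anti-de Sitter spacetimes*, arXiv:1103.0710.

[15] G. Holzegel and J. Smulevici, *Decay properties of Klein–Gordon fields on Kerr-AdS spacetimes*, arXiv:1110.6794.

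[16] G. Holzegel and J. Smulevici, *Quasimodes and a lower bound on the uniform energy decay rate for Kerr-AdS spacetimes*, Anal. PDE 7 (2014).

[17] G. Holzegel and C. Warnick, *Boundedness and growth for the massive wave equation on asymptotically anti-de Sitter black holes*, arXiv:1209.3308.

[18] H. Langer, B. Najman and C. Tretter, *Spectral theory of the Klein–Gordon equation in Pontryagin spaces*, Comm. Math. Phys. 267 (2006).

[19] Y. Shlapentokh-Rothman, *Exponentially growing finite energy solutions for the Klein–Gordon equation on sub-extremal Kerr spacetimes*, arXiv:1302.3448.

[20] A. Vasy, *The wave equation on asymptotically anti de Sitter spaces*, Anal. PDE 5 (2012).

[21] C. Warnick, *The massive wave equation in asymptotically AdS spacetimes*, Comm. Math. Phys. 321 (2013).
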